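# The number of graphs with a given degree sequence beyond the tame case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a degree sequence on $n$ vertices, and let $\kappa$ be the smallest eigenvalue of the covariance matrix of the degrees in the maximum entropy random graph associated with $D$. Assuming only that $\kappa\ge n^{\epsilon}$ for a fixed $\epsilon>0$, we obtain an asymptotic expansion, to all orders, for the number of graphs with degree sequence $D$. The degrees may have different orders of magnitude, and the entries of the maximum entropy matrix may approach both $0$ and $1$. In particular, the formula of Barvinok and Hartigan, known for tame sequences, where $\kappa$ is of order $n$, holds whenever $\kappa\gg\sqrt n\ln^4 n$. We also estimate the probability of each edge in a random graph with degree sequence $D$.

## 1. Introduction and main results

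**(1.1) Graphs and their degree sequences.** Let $D=(d_1,\dots,d_n)$ be a vector of positive integers with even sum, and let $G(D)$ be the set of simple graphs on $\{1,\dots,n\}$ in which vertex $j$ has degree $d_j$.

Barvinok and Hartigan [BH13] found the asymptotics of $|G(D)|$ when the entries of the maximum entropy matrix are bounded away from $0$ and $1$. Isaev and McKay [IM25] allowed the entries to tend to $0$ or to $1$, provided they all do so at the same rate. We replace these conditions by a lower bound on one eigenvalue.

**(1.2) The maximum entropy matrix and the parameter $\kappa$.** Let $E$ be the set of unordered pairs of distinct vertices, and let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$. For $e=\{j,k\}$ put $a_e=\mathbf e_j+\mathbf e_k$.

We call $D$ *interior* if $D=\sum_e\xi_ea_e$ for some numbers $0<\xi_e<1$. In this case the entropy
$$H(\xi)=-\sum_e\bigl(\xi_e\ln\xi_e+(1-\xi_e)\ln(1-\xi_e)\bigr)$$
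has a unique maximizer $z=(\zeta_e)$ among such representations. It is called the *maximum entropy matrix*, and it has the form
$$\zeta_{jk}=\frac{\exp(\beta_j+\beta_k)}{1+\exp(\beta_j+\beta_k)}\tag{1.2.1}$$
for some real $\beta_1,\dots,\beta_n$; see [BH13, Section 12.4]. Put
$$v_e=\zeta_e(1-\zeta_e),\qquad Q=\sum_e v_e\,a_ea_e^T,$$
and let $\kappa$ be the smallest eigenvalue of $Q$.

Following [BH13], $D$ is *$\delta$-tame* if all $\zeta_e$ lie in $[\delta,1-\delta]$. Since $\sum_ea_ea_e^T=(n-2)I+\mathbf 1\mathbf 1^T$, a $\delta$-tame sequence has $\kappa\ge\delta(1-\delta)(n-2)$.

**(1.3) The Edgeworth terms.** Let $\tau$ be a centered Gaussian vector with covariance matrix $Q^{-1}$, and let $\chi_l(\zeta)$ be the $l$-th cumulant of a Bernoulli variable with mean $\zeta$. We define real numbers $W_1,W_2,\dots$ by the following identity of formal power series in $h$:
$$\sum_{r\ge1}W_rh^{2r}=\ln\mathbf E\exp\Bigl\{\sum_{l\ge3}\frac{h^{l-2}}{l!}\sum_e\chi_l(\zeta_e)\,(i\,a_e\cdot\tau)^l\Bigr\}.$$
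Odd powers of $h$ vanish by the symmetry $\tau\mapsto-\tau$. Given $z$, Wick's formula computes $W_r$ in $n^{O(r)}$ arithmetic operations. The term $W_1$ is the correction denoted $-\mu/2+\nu$ in [BH13].

The main result of the paper is the following.

**(1.4) Theorem.** *Fix $\epsilon>0$ and an integer $p\ge0$. There is $\gamma=\gamma(\epsilon,p)$ such that, for every $n\ge\gamma$ and every interior sequence $D$ with even sum and $\kappa\ge n^\epsilon$,*
$$|G(D)|=\frac{2e^{H(z)}}{(2\pi)^{n/2}\sqrt{\det Q}}\exp\{W_1+\dots+W_p+\rho\},\qquad|\rho|\le\gamma\,n\Bigl(\frac{\ln^4n}{\kappa}\Bigr)^{p+1}.$$

The choice $p=\lfloor1/\epsilon\rfloor$ gives a relative error tending to $0$, and larger $p$ give an error below any prescribed power of $1/n$.

For $p=1$ we obtain the formula of [BH13, Theorem 1.4] with relative error $O(n\kappa^{-2}\ln^8n)$ whenever $\kappa\ge\sqrt n\ln^4n$. Thus that formula does not require tameness. Barvinok and Hartigan suggested that a moderate number of entries near $0$ or $1$ could be allowed. In Section 2.3 we see that a positive proportion can be.

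**(1.5) Random graphs with prescribed degrees.** The same proof shows that $z$ predicts every individual edge of a uniformly random graph in $G(D)$.

**(1.6) Theorem.** *Fix $\epsilon>0$. There is $\gamma=\gamma(\epsilon)$ such that the following holds for $n\ge\gamma$ and $D$ as in Theorem 1.4. If $G\in G(D)$ is uniformly random, then*
$$\bigl|\mathbf P\{e\in G\}-\zeta_e\bigr|\le\gamma\,\zeta_e(1-\zeta_e)\frac{\ln^4n}{\kappa}\qquad\text{for all }e\in E.$$

Section 2 contains examples and a comparison with earlier work. Section 3 introduces a generating series and outlines the argument. The proofs occupy Sections 4–10.

## 2. Examples and related work

For a large class of irregular sequences, the hypothesis can be checked from the degrees alone.

**(2.1) Theorem.** *Let $n\ge24$ and $n>d_1\ge\dots\ge d_n\ge1$. Suppose that the $d_1$ largest degrees add up to at most $(d_1+\dots+d_n)/12$. Then $D$ is interior and $\kappa\ge d_n/24$.*

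The sum of the $d_1$ largest degrees was used as a parameter by Gao and Ohapkin [GO23]. Theorem 2.1 is proved in Section 10.

**(2.2) Power laws.** Fix $a,\epsilon>0$ with $a+\epsilon<1$. Let $d_j=\lceil n^\epsilon(n/j)^a\rceil$, and increase $d_1$ by one if the sum is odd. The $d_1$ largest degrees make up a fraction $O((d_1/n)^{1-a})=o(1)$ of the total. Hence Theorems 1.4 and 1.6 apply, with $\epsilon/2$ in place of $\epsilon$. These sequences follow a power law whose exponent $1+1/a$ can be any number greater than $2$, and $d_1/d_n$ is of order $n^a$.

**(2.3) Near the boundary of tameness.** Let $n=2m$ with $m$ even, and let $1\le k<m/2$. Give $m$ vertices the degree $m/2+k$ and the other $m$ vertices the degree $3m/2-1-k$. The maximum entropy matrix equals $k/(m-1)$ within the first group, $1-k/(m-1)$ within the second, and $1/2$ between the groups. Therefore $\kappa\ge(n-2)\min_e v_e\ge k$.

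Theorem 1.4 applies for $k\ge n^\epsilon$, and the formula of [BH13] is valid for $k\gg\sqrt n\ln^4n$. If $k=o(n)$, about a quarter of the entries tend to $0$ and about a quarter tend to $1$.

**(2.4) Earlier formulas.** Near-regular sequences are understood at all densities, by McKay and Wormald [MW90], [MW91] and Liebenau and Wormald [LW24]. Sparse irregular sequences are treated in [MW91] and by Gao and Wormald [GW16], whose results cover certain power laws with exponent above $5/2$. The tame case was revisited in [IM18]. Mehrdad [Me26] needs no tameness, but determines $|G(D)|$ only within a factor $\exp\{O(n\ln^2n)\}$.

The closest result is due to Isaev and McKay [IM25], who obtain an expansion to arbitrary polynomial precision, together with edge probabilities. For $G(D)$, their hypotheses are that $\max_{j,k}|\beta_j-\beta_k|$ is bounded and that the average degree and its complement are at least a fixed power of $n$. All $v_e$ are then of the same order, and $\kappa$ is at least a power of $n$. So Theorem 1.4 includes this range. The sequences of Section 2.2, and those of Section 2.3 with $k=o(n)$, lie outside it.

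The paper [IM25] also treats factors of other dense graphs and approximate values of the $\beta_j$, which we do not consider. Since $\kappa\le Q_{jj}\le\min\{d_j,n-1-d_j\}$, our theorems do not apply when some degree is $n^{o(1)}$.

## 3. A generating series for the number of graphs

**(3.1) Adding noise.** Let $X_e$ be independent Bernoulli variables with means $\zeta_e$, and let $Y=\sum_eX_ea_e$. By (1.2.1), each graph in $G(D)$ has probability $e^{-H(z)}$. For $t\ge0$ let $N_t=\sum_e(P_e-P'_e)a_e$, where $P_e,P_e'$ are further independent Poisson variables with mean $tv_e/2$.

Put $\phi_e=1-\zeta_e+\zeta_ex^{a_e}$, where $x^y=x_1^{y_1}\cdots x_n^{y_n}$, and
$$F_t=x^{-D}\prod_e\phi_e\cdot\exp\Bigl\{t\sum_ev_e\Bigl(\frac{x^{a_e}+x^{-a_e}}2-1\Bigr)\Bigr\}=\sum_{y\in\mathbb Z^n}Z_t(y)x^y .$$
Then $Z_t(y)=\mathbf P\{Y+N_t=D+y\}$, and
$$|G(D)|=e^{H(z)}Z_0(0).\tag{3.1.1}$$
We often omit the index $t$.

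For $S\subset E$ put $\phi_S=\prod_{e\in S}\phi_e$. Let $Z^S(y)$ be the coefficients of $F/\phi_S$, that is, of the product with these factors left out. We call $y$ *even* if the sum of its coordinates is even. For $t>0$, the coefficient $Z^S(y)$ is positive if $y$ is even and zero otherwise. We write $\mathbf E_y$ for the expectation conditioned on $Y+N_t=D+y$.

If $g$ is a Laurent polynomial divided by some $\phi_S$, we set
$$\langle g\rangle=\frac{\text{the constant term of }gF}{Z(0)} .$$
Thus $\langle x^{-y}/\phi_S\rangle=Z^S(y)/Z(0)$. Since $\mathbf E\,(X_e-\zeta_e)x^{X_ea_e}=v_e(x^{a_e}-1)$, multiplying $F$ by $v_e(x^{a_e}-1)/\phi_e$ inserts the factor $X_e-\zeta_e$ under the expectation. In particular,
$$\mathbf E_0X_e-\zeta_e=v_e\bigl\langle(x^{a_e}-1)/\phi_e\bigr\rangle.\tag{3.1.2}$$

**(3.2) Plan of the proof of Theorem 1.4.** Let $\Theta(t)$ be the largest of the numbers
$$|\langle x^b-1\rangle|\quad\text{and}\quad\bigl|\langle(x^{a_e}-1)/\phi_e\rangle\bigr|,$$
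where $b=\pm\mathbf e_j\pm\mathbf e_k$, with $j=k$ allowed, and $e\in E$.

For very large $t$, Laplace's method evaluates $Z_t(0)$ and shows that $\Theta(t)$ is small (Section 8). In Sections 5 and 6 we use the location of the zeros of $F$ to prove that if $\Theta(t)$ is small, then $Z_t$ is smooth to all orders near the origin. In Section 7, smoothness and integration by parts yield an expansion of the averages $\langle g\rangle$. The bounds on $Q^{-1}$ needed there are proved in Section 4.

The expansion gives a better bound on $\Theta(t)$ than the one assumed. By continuity, it therefore holds for all $t>0$. It remains to integrate $\frac{d}{dt}\ln Z_t(0)$.

Self-improving estimates for ratios of graph counts are central to [LW24]. The recursion of Section 7 is an instance of the Schwinger–Dyson equations of mathematical physics. Other borrowed ideas are credited where they appear.

**(3.3) Notation.** We assume that $\kappa\ge n^\epsilon$. Implied constants may depend on $\epsilon$ and on parameters declared fixed, but never on $n$, $D$ or $t$. We take $n$ large in terms of the same parameters. Inequalities between vectors or matrices are entrywise, as are their absolute values and the squares of vectors.

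## 4. Correlations

Let $\mathcal A$ consist of the vectors $a_e$ and $\mathbf e_j$. We abbreviate $\omega_{a_e}$ to $\omega_e$.

**(4.1) Theorem.** *There are numbers $\omega_a$, $a\in\mathcal A$, and a number $1\le\lambda=O(\ln^2n)$ such that*

1. *$n^{-1/2}\le(a^TQ^{-1}a)^{1/2}\le\omega_a\le4\kappa^{-1/2}$ for all $a\in\mathcal A$;*
2. *$\sum_{f\in E}v_f\,|a^TQ^{-1}a_f|\,\omega_f\le\lambda\omega_a$ for all $a\in\mathcal A$;*
3. *$\sum_ev_e\omega_e^2\le6n$.*

Part (2) is a variant of the localization of electrical flows, due to Schild, Rao and Srivastava [SRS18]. We need to control the maximum of the weights as well. The use of entropy dissipation for such bounds is not ours; we recall it from work of Gurel-Gurevich, Nachmias and Sachdeva.

Let $L$ be the Laplacian with edge weights $v_e$. It differs from $Q$ only in the signs of the off-diagonal entries. For $\mu\ge\kappa$ put
$$R_\mu=(Q+\mu I)^{-1},\qquad M_\mu=(L+\mu I)^{-1},\qquad\widetilde M_\mu=M_\mu+(\mu n)^{-1}\mathbf 1\mathbf 1^T .$$
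The matrix $\mu M_\mu$ is doubly stochastic, $|R_\mu|\le M_\mu\le M_\kappa$, and the matrices $M_\mu$, $\widetilde M_\mu$ all commute. For $g\ge0$ we have $\sum_jg_j=\kappa\sum_j(M_\kappa g)_j$, and hence
$$\|\widetilde M_\mu g\|_\infty\le2\|M_\kappa g\|_\infty.\tag{4.1.1}$$

**(4.2) Lemma.** *For $\mu\ge\kappa$, a vertex $l$ and $e=\{j,k\}$, put*
$$b(e,l)=\widetilde M_\mu(j,l)+\widetilde M_\mu(k,l),\qquad J(e,l)=(a_e^TR_\mu\mathbf e_l)^2/b(e,l).$$
*There is a vector $0\le\Psi^l\le8\ln(6n)\,\widetilde M_\mu\mathbf e_l$ such that*
$$\sum_{e\ni j}v_eJ(e,l)\le\bigl((L+\mu I)\Psi^l\bigr)_j\quad\text{for all }j.$$
*Consequently, $\sum_ev_eJ(e,l)=O(\ln n)$.*

*Proof.* Let $u^\pm=\frac12(M_\mu\pm R_\mu)\mathbf e_l+(\mu n)^{-1}\mathbf 1$. The entries of $u^\pm$ lie in $[1/(\mu n),2/\mu]$, and $u^\pm\le\widetilde M_\mu\mathbf e_l$. Adding and subtracting the equations defining $M_\mu\mathbf e_l$ and $R_\mu\mathbf e_l$ gives
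$$\sum_kv_{jk}(u_j^\pm-u_k^\mp)\ge-\mu u_j^\pm .$$
On that interval, the function $\psi(u)=u\ln(6/(\mu u))$ satisfies $0\le u\psi'(u)\le\psi(u)\le u\ln(6n)$ and $\psi''(u)=-1/u$. Hence
$$\psi(u)-\psi(u')\ge\psi'(u)(u-u')+\frac{(u-u')^2}{2\max\{u,u'\}} .$$
It follows that
$$\sum_kv_{jk}\bigl(\psi(u_j^\pm)-\psi(u_k^\mp)\bigr)+\mu\psi(u_j^\pm)\ge\sum_kv_{jk}\frac{(u_j^\pm-u_k^\mp)^2}{2\,b(\{j,k\},l)} .$$
Add the two inequalities and use $a_e^TR_\mu\mathbf e_l=(u_j^+-u_k^-)-(u_j^--u_k^+)$. This proves the claim with $\Psi^l=4(\psi(u^+)+\psi(u^-))$. The last assertion follows by summing over $j$. ∎

**(4.3) Proof of Theorem 4.1.** For $\omega\in\mathbb R^{\mathcal A}$ define
$$(\Gamma\omega)_j=\sum_{e\ni j}v_e\omega_e^2,\qquad\|\omega\|=\max\bigl\{\|\omega\|_\infty,\ \|M_\kappa\Gamma\omega\|_\infty^{1/2}\bigr\}.$$
This is a norm, monotone in the absolute values of the coordinates. Let $(\Pi\omega)_a$ be the left side of Part (2). We claim that
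$$\|\Pi\omega\|=O(\ln^2n)\|\omega\|\quad\text{for }\omega\ge0.\tag{4.3.1}$$

For $\omega\ge0$ and $0\le g\in\mathbb R^n$ put
$$(A_\mu\omega)_l=\sum_fv_f|a_f^TR_\mu\mathbf e_l|\,\omega_f,\qquad(B_\mu g)_a=\mu\sum_l|a^TR_\mu\mathbf e_l|\,g_l .$$
By Cauchy–Schwarz and Lemma 4.2,
$$(A_\mu\omega)^2\le O(\ln n)\,\widetilde M_\mu\Gamma\omega.\tag{4.3.2}$$
Since $\sum_lb(e,l)=4/\mu$, Cauchy–Schwarz also gives $(B_\mu g)_e^2\le4\mu\sum_lJ(e,l)g_l^2$. The matrix $M_\kappa(L+\mu I)=I+(\mu-\kappa)M_\kappa$ is non-negative, so Lemma 4.2 yields
$$M_\kappa\Gamma(B_\mu g)\le O(\ln n)\,(I+\mu M_\kappa)\,\mu\widetilde M_\mu\, g^2 .$$
The row sums of $\mu\widetilde M_\mu$ equal $2$, and $\|B_\mu g\|_\infty\le2\|g\|_\infty$. Therefore
$$\|B_\mu g\|^2\le O(\ln n)\bigl(\|g^2\|_\infty+\mu\|M_\kappa g^2\|_\infty\bigr).\tag{4.3.3}$$
Combining (4.1.1), (4.3.2) and (4.3.3), we get $\|B_\mu A_\mu\omega\|=O(\ln n)\|\omega\|$.

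Now write
$$Q^{-1}=\kappa R_\kappa(I+\kappa Q^{-1})R_\kappa+\int_\kappa^{n^5}R_\mu^2\,d\mu+R_{n^5}.$$
The integral contributes at most $\int_\kappa^{n^5} B_\mu A_\mu\omega\,d\mu/\mu$ to $\Pi\omega$, and this has norm $O(\ln^2n)\|\omega\|$. The last term contributes a vector with entries at most $n^{-3}\|\omega\|$, whose norm is at most $\|\omega\|$.

The first term contributes at most $B_\kappa|I+\kappa Q^{-1}|A_\kappa\omega$. Since $|e^{-sQ}|\le e^{-sL}$, the row sums of $|e^{-sQ}|$ are at most $\min\{1,\sqrt n\,e^{-s\kappa}\}$. Integrating over $s$, we find that the row sums of $|\kappa Q^{-1}|$ are $O(\ln n)$. For $\mu=\kappa$, (4.3.2) gives $\|A_\kappa\omega\|_\infty^2=O(\ln n)\|\omega\|^2$, and (4.3.3) gives $\|B_\kappa g\|^2=O(\ln n)\|g\|^2_\infty$. This proves (4.3.1).

Let $\omega_a^0=(a^TQ^{-1}a)^{1/2}$. As $\kappa I\preceq Q\preceq nI$, we have $1/n\le(\omega_a^0)^2\le2/\kappa$. Let $g$ be the diagonal of $Q^{-1}$. The identities $(QQ^{-1})_{jj}=1$ give $\Gamma\omega^0=2\cdot\mathbf 1-Lg$. Hence
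$$M_\kappa\Gamma\omega^0=(2/\kappa)\mathbf 1-g+\kappa M_\kappa g\le(3/\kappa)\mathbf 1 .$$
Choose $\lambda\ge1$ at least twice the factor in (4.3.1), and put $\omega=\sum_{i\ge0}\lambda^{-i}\Pi^i\omega^0$. Then $\omega\ge\omega^0$, $\Pi\omega\le\lambda\omega$ and $\|\omega\|^2\le12/\kappa$. This proves Parts (1) and (2). Finally,
$$2\sum_ev_e\omega_e^2=\kappa\sum_j(M_\kappa\Gamma\omega)_j\le12n.\qquad∎$$

The special form (1.2.1) of the weights also gives a spectral gap for $L$.

**(4.4) Lemma.** *If $f\in\mathbb R^n$ has average $\bar f$, then $f^TLf\ge\frac\kappa9\sum_j(f_j-\bar f)^2$.*

*Proof.* By (1.2.1),
$$\tfrac14e^{-|\beta_j+\beta_k|}\le v_{jk}\le e^{-|\beta_j+\beta_k|}.\tag{4.4.1}$$
Put $p_j=e^{-|\beta_j|}$ and $c=\sum p_jf_j/\sum p_j$. Let $\theta_j=f_j-c$ if $\beta_j\ge0$, and $\theta_j=c-f_j$ otherwise.

Pairs with $\beta_j,\beta_k$ of opposite signs contribute equally to $\theta^TQ\theta$ and to $f^TLf$. The other pairs have $v_{jk}\le p_jp_k$, so their contribution to $\theta^TQ\theta$ is at most
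$$2\Bigl(\sum_kp_k\Bigr)\sum_jp_j(f_j-c)^2=2\sum_{j<k}p_jp_k(f_j-f_k)^2\le8f^TLf .$$
Hence $\kappa\sum_j(f_j-c)^2\le\theta^TQ\theta\le9f^TLf$. ∎

## 5. Consequences of the half-plane property

Throughout this section $t>0$ and $y$ is even. A *star* is a set $B\subset E$ of pairs with a common vertex. We write $X_B=\sum_{e\in B}X_e$ and $v(B)=\sum_{e\in B}v_e$.

**(5.1) Theorem.** *Let $S\subset E$, let $j$ be a vertex, and put $\rho^S(y)=Z^S(y+2\mathbf e_j)/Z^S(y)$.*

1. *If $b$ is even and $b_j\ge\sum_{k\ne j}|b_k|$, then $\rho^S(y+b)\le\rho^S(y)$.*
2. *Choose a sign and put $c_\alpha=Z^S(y\pm2\alpha\mathbf e_j)$. If $|c_1/c_0-1|<\xi$ and $|c_2/c_1-1|<\xi$, where $\xi\le1$, then the forward differences satisfy $|\Delta^kc_0|\le e^3k!\,\xi^{k/2}c_0$ for all $k$.*
3. *If $\Theta(t)<1$, then $Z(y)\le\exp\{\|y\|_1^2\}Z(0)$.*
4. *Let $B$ be a star. Conditioned on $Y+N_t=D+y$, the variable $X_B$ is distributed as a sum of independent variables with values in $\{0,1,2\}$. Moreover, $|\mathbf E_yX_B-\mathbf E_0X_B|\le\|y\|_1$.*

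*Proof.* Call a Laurent polynomial *stable* if it is identically zero or does not vanish when all variables have positive real part. Stability is preserved by products, by multiplication by monomials, and by setting a variable equal to $1$. It is also preserved by extracting the coefficient of a power of one variable: differentiate and let the variable tend to $0$, using the theorems of Gauss–Lucas and Hurwitz. This approach to subgraph counts goes back to [HL72] and [Wa09].

A binomial $c+c'x^b$ with $c,c'\ge0$ and $\|b\|_1\le2$ is stable. Up to a constant, each exponential factor of $F$ is a coefficientwise limit of stable polynomials $(1+cx^{\pm a_e}/N)^N$. We argue with these approximations. The inequalities below pass to the limit, and so does the absence of zeros in Part (4), by Hurwitz's theorem.

(1) Let $k\ne j$. Extracting coefficients from $(1+x_k^{\mp1})F/\phi_S$ shows that $\sum_\alpha c_\alpha w^\alpha$ is stable, where
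$$c_\alpha=Z^S(y+\alpha\mathbf e_j)+Z^S(y+\alpha\mathbf e_j\pm\mathbf e_k).$$
By a theorem of Asner [As70] and Kemperman [Ke82], if a polynomial with non-negative coefficients $c_\alpha$ has all its zeros in the closed left half-plane, then all minors of its Hurwitz matrix $(c_{2l-i})_{i,l}$ are non-negative. In particular, $c_0c_3\le c_1c_2$. By parity, this is the claim for $b=\mathbf e_j\pm\mathbf e_k$. Every admissible $b$ is a sum of such vectors.

(2) The Laurent polynomial $\sum_{\alpha\in\mathbb Z}c_\alpha w^{2\alpha}$ is stable and even, so its zeros are purely imaginary. Hence, for large $d$, the polynomial $\sum_\alpha c_\alpha u^{\alpha+d}$ has only real zeros. Differentiate it $d$ times, and then divide the coefficient of $u^\alpha$ by $(\alpha+d)!$. The latter operation preserves real-rootedness by Laguerre's theorem; see [PS14]. We obtain
$$g(u):=\sum_{\alpha\ge0}c_\alpha\frac{u^\alpha}{\alpha!}=c_0\prod_i(1+r_iu),\qquad r_i\ge0 .$$
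Here $\sum r_i=c_1/c_0$ and $\sum r_i^2=(c_1/c_0)^2-c_2/c_0\le4\xi$. As in Szász [Sz43], we use $|1+w|\le\exp\{\operatorname{Re}w+|w|^2/2\}$ and get $|e^{-u}g(u)|\le e^3c_0$ for $|u|=\xi^{-1/2}$. Since $e^{-u}g(u)=\sum_k\Delta^kc_0\,u^k/k!$, Cauchy's estimate completes the proof.

(3) Write $y=b_1+\dots+b_k$, where $k=\|y\|_1$ and each $b_i$ is a basis vector or its negative. Let $f(u)$ be the constant term in $x$ of $F\prod_i(1+ux^{-b_i})$. It is stable and even, so $f(u)=Z(0)\prod(1+r_iu^2)$ with $r_i\ge0$. The coefficient of $u^2$ is $\sum_{i<i'}Z(b_i+b_{i'})\le k^2Z(0)$. Therefore $Z(y)\le f(1)\le e^{k^2}Z(0)$.

(4) We adapt the sector-stability argument of [AASV21]. Let $j$ be the common vertex of $B$. In $F$, replace $x_j$ by $w$ in the factors $\phi_e$ with $e\in B$, and by $w'$ elsewhere. Extract the coefficient of $\prod_{k\ne j}x_k^{y_k}$. The result $P(w,w')$ is stable, and its homogeneous components $P_d$ have degrees of one parity. Also,
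$$P_{y_j}(u,1)=f_y(u):=Z(y)\,\mathbf E_yu^{X_B}.$$

Let $|\arg r|<\pi/4$. The lowest and the highest components of $P$ are limits of rescalings of $P$, so they are stable and do not vanish at $(r,1/r)$. Thus $P(rs,s/r)=s^{d}g(s^2)$, where the polynomial $g$ has these two values as its extreme coefficients.

By the stability of $P$, all zeros of $g$ lie in the open left half-plane. By Gauss–Lucas, the same holds for its non-zero derivatives, so no coefficient of $g$ vanishes. Taking $u=r^2$, we conclude that $f_y(u)\ne0$ for $\operatorname{Re}u>0$. Hence $f_y$ is a product of linear and quadratic factors with non-negative coefficients. This is the first assertion.

Let $b=\pm\mathbf e_k\pm\mathbf e_l$ and $c\ge0$. The same argument, applied to $(1+cx^{-b})F$, shows that $f_y+cf_{y+b}$ has no zeros with $\operatorname{Re}u>0$. So $s\mapsto\ln\bigl(f_{y+b}(e^s)/f_y(e^s)\bigr)$ maps the strip $|\operatorname{Im}s|<\pi/2$ into the strip $|\operatorname{Im}s|<\pi$, and it is real at $0$. By the Schwarz lemma, its derivative at $0$ is at most $2$ in absolute value. That derivative is $\mathbf E_{y+b}X_B-\mathbf E_yX_B$. We reach $y$ from $0$ in $\|y\|_1/2$ such steps. ∎

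## 6. Smoothness of the coefficients

From now on,
$$\delta=\kappa^{-1/3},\qquad\eta=\delta^{1/8}.$$
In this section we assume that $t>0$ and $\Theta(t)\le\delta$.

We write $g\prec\xi$ if, for every fixed $K$,
$$\langle x^yg/\phi_S\rangle=O(\xi)\quad\text{whenever }\|y\|_1\le K\text{ and }|S|\le K .$$
A Laurent polynomial is *bounded* if the number of its variables, its exponents and its coefficients are bounded by a fixed constant. Multiplication by a bounded polynomial preserves the relation $\prec$.

**(6.1) Theorem.** *Fix $q$. If a bounded Laurent polynomial $g$ vanishes to order $q$ at $\mathbf 1$ and at $-\mathbf 1$, then $g\prec\eta^q$.*

We first treat polynomials that vanish at every point of $\{-1,1\}^n$.

**(6.2) Lemma.** *For fixed $q\ge0$ and any vertices $j_1,\dots,j_q$, we have $\prod_i(x_{j_i}^2-1)\prec\eta^q$.*

*Proof.* With probability at least $2^{-|S|}$, all the variables $X_e$, $e\in S$, take their more likely values. Therefore
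$$Z^S(y)\le2^{|S|}Z(y+y_S),\qquad\text{where } y_S=\sum_{e\in S:\ \zeta_e>1/2}a_e.\tag{6.2.1}$$
Together with Theorem 5.1(3), this proves the case $q=0$.

Fix a vertex $j$ and let $N=\lfloor\delta^{-1/2}/1000\rfloor$. Apply Theorem 5.1(2) with $\xi=2\delta$ to the two sequences $Z(\pm(2\alpha-2)\mathbf e_j)$. Newton's formula $c_\alpha=\sum_k\binom\alpha k\Delta^kc_0$ gives
$$\tfrac12\le Z(2\alpha\mathbf e_j)/Z(0)\le2\quad\text{for }|\alpha|\le2N .$$
The consecutive ratios $\rho^\emptyset(2\alpha\mathbf e_j)$ are non-increasing in $\alpha$, by Theorem 5.1(1). Hence $\rho^\emptyset(2N\mathbf e_j)\ge4^{-1/N}$ and $\rho^\emptyset(-2N\mathbf e_j)\le4^{1/N}$.

Since $F=\phi_S\cdot(F/\phi_S)$, the ratio $\rho^\emptyset(y')$ is a weighted average of the numbers $\rho^S(y'-\sum_{e\in S'}a_e)$, $S'\subset S$. Take $y'=\pm2N\mathbf e_j$ and use Theorem 5.1(1) again. For even $y$ with $\|y\|_1+2|S|\le2N$, we obtain
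$$4^{-1/N}\le\rho^S(y)\le4^{1/N},\quad\text{and so}\quad\rho^S(y)=1+O(\eta^4).$$
This holds for every $j$. If $y$ and $|S|$ are bounded and $\|y'\|_1=O(1/\eta)$, it follows that $Z^S(y+2y')=O(Z(0))$. Theorem 5.1(2) now gives
$$\bigl\langle x^{y+2y'}(x_j^2-1)^q/\phi_S\bigr\rangle=O(\eta^{2q}).\tag{6.2.2}$$

We pass to mixed differences by an interpolation of Landau–Kolmogorov type; compare [RR15]. Let $m=\lceil1/\eta\rceil$ and
$$U(w)=\sum_{i=1}^{q-1}\binom{1/m}{i}(w^m-1)^i .$$
The binomial series shows that $w-1=U(w)+V(w)(w-1)^q$ for a polynomial $V$. Both $U$ and $V$ have degree $O(m)$. The absolute values of the coefficients add up to $O(\eta)$ for $U$. They add up to $O(\eta^{-q})$ for $V$, because division by $w-1$ multiplies this sum by at most the degree.

With $w_i=x_{j_i}^2$, we have
$$\prod_i(w_i-1)=\prod_iU(w_i)+\sum_i\Bigl(\prod_{i'<i}U(w_{i'})\Bigr)V(w_i)(w_i-1)^q\prod_{i'>i}(w_{i'}-1).$$
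The first term contributes $O(\eta^q)$. By (6.2.2), so does each of the others. ∎

**(6.3) Lemma.** *Fix $q$ and $K$, and let $\|y\|_1,|S|\le K$. Let $B_1,\dots,B_q\subset E\setminus S$ be pairwise disjoint stars with $v(B_i)\ge\delta^{-2}$. Let*
$$P_i=\sum_{e\in B_i}c_ev_e\frac{x^{a_e}-1}{\phi_e},\qquad\text{where }|c_e|\le\frac K{v(B_i)}.$$
*Then $\langle x^yP_1\cdots P_q/\phi_S\rangle=O(\delta^q)$.*

*Proof.* We may assume that $y$ is even. Put $\xi_i=\sum_{e\in B_i}c_e(X_e-\zeta_e)$ and $y'=y_S-y$. By Section 3.1 and the argument for (6.2.1), the absolute value of the average is at most
$$2^{|S|}\,\frac{Z(y')}{Z(0)}\,\mathbf E_{y'}|\xi_1\cdots\xi_q|.$$
By Theorem 5.1(3) and Hölder's inequality, it suffices to prove that $\mathbf E_{y'}|\xi_i|^q=O(\delta^q)$.

Let $B\subset B_i$ be a set on which $\zeta_e\le1/2$. By (3.1.2) and Theorem 5.1(4),
$$\Bigl|\mathbf E_{y'}X_B-\sum_{e\in B}\zeta_e\Bigr|\le\delta v(B_i)+O(1).$$
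In particular, the mean of $X_B$ is $O(v(B_i))$. Being a sum of independent variables with values in $\{0,1,2\}$, it deviates from its mean by $O(v(B_i)^{1/2})$ in $L^q$. Thus $X_B-\sum_{e\in B}\zeta_e$ has $L^q$-norm $O(\delta v(B_i))$. If instead $\zeta_e>1/2$ on $B$, we argue in the same way with $|B|-X_B$.

Split $B_i$ according to the signs of $c_e$ and $\zeta_e-1/2$. Write $|c_e|=\int_0^{K/v(B_i)}\mathbf 1\{|c_e|>s\}\,ds$ and apply Minkowski's inequality. ∎

For each $q$, fix a polynomial $\sigma_q(w)$ such that $(w-1)^q$ divides $\sigma_q-1$ and $(w+1)^q$ divides $\sigma_q+1$.

**(6.4) Lemma.** *Fix $q$ and $q'\ge q$.*

1. *If $(x_j-x_k)^{q'}\prec\eta^q$ or $(x_jx_k-1)^{q'}\prec\eta^q$, then $\sigma_q(x_j)-\sigma_q(x_k)\prec\eta^q$.*
2. *Let $g$ be as in Theorem 6.1. If $\sigma_{q'}(x_j)-\sigma_{q'}(x_k)\prec\eta^q$ for any two of its variables, then $g\prec\eta^q$.*

*Proof.* Consider the ring of Laurent polynomials in the $r$ variables involved, and the ideal $\mathfrak I$ generated by the polynomials $x_j^2-1$. By the Chinese remainder theorem, the quotient by $\mathfrak I^q$ is a product of local rings, one for each point $s\in\{-1,1\}^r$. In the ring at $s$ we have $\sigma_q(x_j)=\sigma_{q'}(x_j)=s_j$.

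In Part (1), the difference $\sigma_q(x_j)-\sigma_q(x_k)$ is zero when $s_j=s_k$. When $s_j\ne s_k$, both $x_j-x_k$ and $x_jx_k-1$ are units. So, modulo $\mathfrak I^q$, the difference is a multiple of either power.

In Part (2), $g$ is zero in the rings at $s=\pm\mathbf 1$. In each of the other rings, some $\sigma_{q'}(x_j)-\sigma_{q'}(x_k)$ is a unit. So $g$ lies in the ideal generated by these differences and $\mathfrak I^q$.

These polynomial identities do not depend on $n$. In Part (2) their coefficients are bounded, since it suffices to write them for a basis of the finite-dimensional space of possible $g$. Lemma 6.2 finishes the proof. ∎

**(6.5) Proof of Theorem 6.1.** Partition the vertices into *classes* according to the value of $\lfloor\beta_j\rfloor$. The derivative of $\ln v_{jw}$ with respect to $\beta_j$ lies in $[-1,1]$. Hence $1/3\le v_{kw}/v_{jw}\le3$ if $j$ and $k$ are in the same class.

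For a vertex $j$ and a probability vector $\pi$ on a set $U$ of other vertices, we have the identity
$$A_j:=\sum_{w\in U}\pi_w(x_jx_w-1)=\sum_{w\in U}\pi_w(1-2\zeta_{jw})\frac{x_jx_w-1}{\phi_{jw}}+\sum_{w\in U}\pi_w\zeta_{jw}\frac{x_j^2x_w^2-1}{\phi_{jw}}.\tag{6.5.1}$$
We call the first sum on the right a *star factor* and the second an *even factor*. Note that $x_j^2x_w^2-1=x_w^2(x_j^2-1)+(x_w^2-1)$.

*Step 1: vertices $j\ne k$ in the same class.* Let $y$ and $|S|$ be bounded. We have $\sum_wv_{jw}=Q_{jj}\ge\kappa$ and $v_{jw}\le1/4$. So there are disjoint sets $U_1,\dots,U_{2q}$, avoiding $j$, $k$ and the endpoints of the pairs in $S$, with $\sum_{w\in U_i}v_{jw}\ge3\delta^{-2}$. On $U_i$ let $\pi_w$ be proportional to $v_{jw}$, and use this same vector to define both $A_j^{(i)}$ and $A_k^{(i)}$. Then
$$(x_j-x_k)^{2q}=\prod_{i=1}^{2q}\bigl(x_kA_j^{(i)}-x_jA_k^{(i)}\bigr).$$

Substitute (6.5.1) and multiply out. Each term has at least $q$ star factors or at least $q$ even factors. Keep $q$ factors of one kind and expand all the others. This yields a combination of monomials with bounded exponents, divided by boundedly many distinct $\phi_e$, with total coefficient $O(1)$. Since the sets $U_i$ are disjoint, no pair $e$ is used twice, and none lies in $S$.

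Lemma 6.3 applies to the $q$ star factors, and Lemma 6.2 applies to the $q$ even factors. Thus $(x_j-x_k)^{2q}\prec\eta^q$. By Lemma 6.4(1),
$$\sigma_q(x_j)-\sigma_q(x_k)\prec\eta^q\quad\text{for every fixed }q.\tag{6.5.2}$$

*Step 2: a vertex and another class.* Say that $j$ is *attached* to a class $C\not\ni j$ if $\sum_{w\in C}v_{jw}\ge\kappa/(50\ln n)$. Suppose that this holds, and let $k\in C$. Choose $3q$ sets $U_i$ as in Step 1, now inside $C$. For each $i$,
$$x_jx_k-1=A_j^{(i)}+x_j\sum_{w\in U_i}\pi_w(x_k-x_w).$$
Multiply these $3q$ identities and substitute (6.5.1). Each term now has at least $q$ factors of one of three kinds. Star factors and even factors are handled as before. A product of $q$ differences $x_k-x_w$ within $C$ is $\prec\eta^q$, by Step 1 and Lemma 6.4(2). Hence $(x_jx_k-1)^{3q}\prec\eta^q$, and (6.5.2) holds for this pair as well.

*Step 3: arbitrary vertices.* Let $U$ be a union of classes with $0<|U|\le n/2$. Apply Lemma 4.4 to its indicator. We find a vertex $j\in U$ with $\sum_{w\notin U}v_{jw}\ge\kappa/18$. By (4.4.1), the vertices $w$ with $|\beta_j+\beta_w|>\ln n$ contribute at most $1$ to this sum. The others lie in at most $2\ln n+2$ classes. Therefore $j$ is attached to a class outside $U$.

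It follows that any two vertices are joined by a chain of at most $n$ pairs covered by Steps 1 and 2. The constants in (6.5.2) are the same for all these pairs. So, for all $j,k$ and every fixed $q'$,
$$\sigma_{q'}(x_j)-\sigma_{q'}(x_k)\prec n\eta^{q'}.$$
Since $\eta\le n^{-\epsilon/24}$, we can fix $q'$ with $n\eta^{q'}\le\eta^q$. Lemma 6.4(2) completes the proof. ∎

## 7. Computing the averages

**(7.1) The formal expansion.** Now let $\tau$ be Gaussian with covariance matrix $\Sigma=((1+t)Q)^{-1}$. Put $\theta=i\tau$ and $s_a=a\cdot\theta$, and write $s_e$ for $s_{a_e}$. Let $\chi_{e,l}=\chi_l(\zeta_e)$ for odd $l$, and $\chi_{e,l}=\chi_l(\zeta_e)+tv_e$ for even $l$. Put
$$V=\sum_{l\ge3}\frac{h^{l-2}}{l!}\sum_e\chi_{e,l}\,s_e^l .$$
For a polynomial $g(\theta)$, define $m_r(g)$ and $W_r(t)$ by the formal identities
$$\frac{\mathbf E\,ge^V}{\mathbf E\,e^V}=\sum_{r\ge0}m_r(g)h^r,\qquad\ln\mathbf E\,e^V=\sum_{r\ge1}W_r(t)h^{2r}.$$
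Then $W_r(0)=W_r$. If $g$ is homogeneous of degree $k$ and $k+r$ is odd, then $m_r(g)=0$.

Let $c_{e,l}=\chi_{e,l+1}/(v_e\,l!)$. Then $c_{e,1}=1+t$. Also $c_{e,l}=O(1+t)$ for fixed $l$, because $\chi_{l+1}(\zeta)$ is a polynomial divisible by $\zeta(1-\zeta)$. Write $\partial_{\Sigma a}$ for the derivative with respect to $\theta$ in the direction $\Sigma a$. Gaussian integration by parts gives
$$m_r(s_ag)=-m_r(\partial_{\Sigma a}g)-\sum_fv_f\,(a_f^T\Sigma a)\sum_{l=2}^{r+1}c_{f,l}\,m_{r-l+1}(s_f^lg).\tag{7.1.1}$$

**(7.2) Lemma.** *For fixed $k,r$ and any $a_1,\dots,a_k\in\mathcal A$,*
$$m_r(s_{a_1}\cdots s_{a_k})=O\Bigl((1+t)^{-(k+r)/2}\bigl(\lambda/\sqrt\kappa\bigr)^r\,\omega_{a_1}\cdots\omega_{a_k}\Bigr).$$
*Moreover, for fixed $r\ge1$,*
$$W_r'(t)=\sum_ev_e\sum_{l=1}^{r+1}\frac{m_{2r+2-2l}(s_e^{2l})}{(2l)!},\qquad W_r(t)=O\Bigl(n\Bigl(\frac{\lambda^2}{(1+t)\kappa}\Bigr)^r\Bigr).$$

*Proof.* The first bound follows from (7.1.1) by induction on $r$, and then on $k$. The induction starts from $m_0(1)=1$ and $m_r(1)=0$ for $r\ge1$. It uses two consequences of Theorem 4.1:
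$$|a^TQ^{-1}a'|\le\omega_a\omega_{a'},\qquad\sum_fv_f|a_f^TQ^{-1}a|\,\omega_f^l\le\lambda\omega_a\bigl(4/\sqrt\kappa\bigr)^{l-1}.$$

Differentiate $\ln\int\exp\{-(1+t)\tau^TQ\tau/2+V\}\,d\tau$ in $t$, coefficientwise in $h$. This inserts the factor $\sum_ev_e\sum_{l\ge1}h^{2l-2}s_e^{2l}/(2l)!$ and gives the formula for $W_r'$.

By the first bound and Theorem 4.1(3), we have $W_r'(t)=O(n(\lambda^2/\kappa)^r(1+t)^{-r-1})$. For a given $D$, each term of the coefficient of $h^{2r}$ in $\mathbf Ee^V$ is at most a constant multiple of $(1+t)^{-r}$. Hence $W_r(t)\to0$ as $t\to\infty$. Integrating $W'_r$ from $t$ to $\infty$ finishes the proof. ∎

**(7.3) Theorem.** *Fix $K$, and suppose that $t>0$ and $\Theta(t)\le\delta$. Let $g$ be one of the functions*
$$x^b-1\quad(b=\pm\mathbf e_j\pm\mathbf e_k),\qquad\frac{x^{a_e}-1}{\phi_e},\qquad\frac{x^{a_e}+x^{-a_e}}2-1 .$$
*Let $g_k(\theta)$ be the term of degree $k$ in its Taylor series after the substitution $x_j=e^{\theta_j}$. Then*
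$$\langle g\rangle=\sum_{k\ge1,\ i\ge0,\ k+i<K}m_i(g_k)+O\bigl(n^3(\lambda\eta)^K\bigr).$$

*Proof.* Put
$$\hat\theta_j=\frac12\sum_{i=1}^K\frac{(-1)^{i-1}}{i}(x_j^2-1)^i .$$
For $x_j=\pm e^{\theta_j}$, this equals $\theta_j+O(\theta_j^{K+1})$. For a polynomial $p(\theta)$ write $\hat p=p(\hat\theta)$, and put
$$\mathcal R_r(p)=\langle\hat p\rangle-\sum_{i<r}m_i(p).$$
We claim that, for $k,r\ge1$ with $k+r\le K$, and for $a_1,\dots,a_k\in\mathcal A$,
$$\mathcal R_r(s_{a_1}\cdots s_{a_k})=O\bigl(n^3\,\omega_{a_1}\,\eta^{k-1}(\lambda\eta)^r\bigr).\tag{7.3.1}$$

Let $a=a_1$ and $p=s_{a_2}\cdots s_{a_k}$. The constant term of $x_j\frac{\partial}{\partial x_j}(\hat pF)$ is zero. Since $\sum_{e\ni j}\zeta_e=d_j$, this means that
$$\Bigl\langle x_j\frac{\partial\hat p}{\partial x_j}\Bigr\rangle+\sum_{f\ni j}v_f\langle\hat p\,\Phi_f\rangle=0,\qquad\text{where }\Phi_f=\frac{x^{a_f}-1}{\phi_f}+\frac t2\bigl(x^{a_f}-x^{-a_f}\bigr).$$
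The Taylor series of $\Phi_f$ is $\sum_{l\ge1}c_{f,l}s_f^l$. Hence
$$\frac{\phi_f}{1+t}\;\hat p\,\Bigl(\Phi_f-\sum_{l=1}^rc_{f,l}\hat s_f^{\,l}\Bigr)$$
is a bounded Laurent polynomial vanishing to order $k+r$ at $\pm\mathbf 1$. The same is true of $x_j\,\partial\hat p/\partial x_j-\widehat{\partial p/\partial\theta_j}$.

Apply Theorem 6.1 to these polynomials, multiply the $j$-th identity by $(\Sigma a)_j$, and sum over $j$. The terms with $l=1$ add up to $\langle\hat s_a\hat p\rangle$. The total error is $O(n^2\eta^{k+r})$, because $(1+t)\Sigma=Q^{-1}$ has norm at most $1$. Subtracting the identities (7.1.1) of orders $0,\dots,r-1$, we obtain
$$\mathcal R_r(s_ap)=-\mathcal R_r(\partial_{\Sigma a}p)-\sum_fv_f(a_f^T\Sigma a)\sum_{l=2}^rc_{f,l}\,\mathcal R_{r-l+1}(s_f^lp)+O(n^2\eta^{k+r}).$$

We now prove (7.3.1) by induction on $r$, and then on $k$. Note that $\mathcal R_r(1)=0$ and $\omega_{a'}\le\eta$ for all $a'$.

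- The polynomial $\partial_{\Sigma a}p$ is a sum of $k-1$ products of $k-2$ forms, with coefficients at most $\omega_a\eta$ in absolute value. So the first term satisfies the bound.
- In the second term, we use the inductive hypothesis with $s_f$ as the first factor. By Theorem 4.1(2), the part with index $l$ is at most a constant times
$$\sum_fv_f|a_f^TQ^{-1}a|\;n^3\omega_f\,\eta^{k+l-2}(\lambda\eta)^{r-l+1}\le n^3\omega_a\,\eta^{k-1}(\lambda\eta)^r .$$
- The last term satisfies the bound because $\omega_a\ge n^{-1/2}$.

This proves (7.3.1).

Finally, $g$ is invariant under $x\mapsto-x$. So $g-\sum_{k<K}\hat g_k$ is a bounded Laurent polynomial vanishing to order $K$ at $\pm\mathbf 1$, possibly divided by $\phi_e$. Its average is $O(\eta^K)$ by Theorem 6.1. Each $g_k$ is a bounded combination of products of $k$ forms $s_a$, $a\in\mathcal A$. It remains to apply (7.3.1) with $r=K-k$. ∎

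## 8. Computing the integral for large $t$

**(8.1) Lemma.** *For $t\ge n^{10}$,*
$$Z_t(0)=\frac{2+O(nt^{-3/5})}{\sqrt{\det\bigl(2\pi(1+t)Q\bigr)}} .$$
*Moreover, for each given $D$, we have $\Theta(t)\to0$ as $t\to\infty$.*

*Proof.* The number $Z_t(0)$ is the average of $F_t(e^{i\tau_1},\dots,e^{i\tau_n})$ over the torus $(\mathbb R/2\pi\mathbb Z)^n$. The integrand is invariant under translation by $\pi\mathbf 1$, since $\sum d_j$ is even. Its absolute value is at most $e^{-t\Omega(\tau)}$, where
$$\Omega(\tau)=\sum_ev_e\bigl(1-\cos(a_e\cdot\tau)\bigr).$$

Let $c=(\cos\tau_j)$ and $s=(\sin\tau_j)$, and let $\bar c$ be the average of the $c_j$. By Lemma 4.4,
$$2\Omega(\tau)=c^TLc+s^TQs\ge\frac19\sum_j|e^{i\tau_j}-\bar c|^2 .$$
Replacing $\bar c$ by the nearer of $\pm1$ at most doubles each distance. Hence $\Omega(\tau)\ge\gamma_0\operatorname{dist}(\tau,\{0,\pi\mathbf 1\})^2$ for an absolute constant $\gamma_0>0$.

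Outside the balls of radius $t^{-2/5}$ about $0$ and $\pi\mathbf 1$, the integrand is thus at most $\exp\{-\gamma_0t^{1/5}\}$. For $t\ge n^{10}$ this is negligible compared with the claimed main term, which is at least $(2\pi nt)^{-n/2}$. The Gaussian tail outside the ball is negligible for the same reason.

On the ball about $0$, Taylor's formula gives
$$\ln F_t=-\tfrac12(1+t)\tau^TQ\tau+O\bigl(n\|\tau\|^3+tn\|\tau\|^4\bigr),$$
and the error term is $O(nt^{-3/5})$. This proves the first assertion.

Now multiply $F_t$ by $x^b-1$ or by $(x^{a_e}-1)/\phi_e$. The bound outside the balls changes by a factor of at most $2$. Inside them, the new factor tends to $0$ uniformly as $t\to\infty$. This proves the second assertion. ∎

## 9. Proofs of Theorems 1.4 and 1.6

Suppose that $t>0$ and $\Theta(t)\le\delta$. Since $\lambda\eta\le n^{-\epsilon/25}$ for large $n$, we can fix $K$ so that the error in Theorem 7.3 is $O(1/n)$. We have $m_0(g_1)=0$. By Lemma 7.2, every other term in that theorem is $O(\lambda^2/\kappa)$. Hence
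$$\Theta(t)=O(\lambda^2/\kappa),\tag{9.1}$$
and in particular $\Theta(t)\le\delta/2$.

The function $\Theta$ is continuous on $(0,\infty)$ and tends to $0$ at infinity, by Lemma 8.1. We have just shown that it takes no value in $(\delta/2,\delta]$. Therefore (9.1) and the conclusion of Theorem 7.3 hold for all $t>0$.

Let $T=n^{10(p+1)}$. Fix $r_0>p$ so large that $Tn^5(\lambda\eta)^{2r_0+3}\le n^{-p}$. Apply Theorem 7.3 with $K=2r_0+3$ to the identity
$$\frac d{dt}\ln Z_t(0)=\sum_ev_e\Bigl\langle\frac{x^{a_e}+x^{-a_e}}2-1\Bigr\rangle .$$
The lowest terms give
$$\tfrac12\sum_ev_em_0(s_e^2)=-\tfrac12\operatorname{tr}(Q\Sigma)=-\frac{n}{2(1+t)}.$$
The remaining terms are identified in Lemma 7.2. We obtain
$$\frac d{dt}\ln Z_t(0)=-\frac n{2(1+t)}+\sum_{r=1}^{r_0}W_r'(t)+O(n^{-p}/T).$$

Integrate over $(0,T]$. Use Lemma 8.1 at $t=T$, and note that $W_r(T)=O(n^{-p})$ by Lemma 7.2. Since $Z_t(0)$ is continuous at $t=0$, it follows that $Z_0(0)>0$ and
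$$\ln Z_0(0)=\ln2-\frac12\ln\det(2\pi Q)+\sum_{r=1}^{r_0}W_r+O(n^{-p}).$$
By Lemma 7.2, the terms with $r>p$ add up to $O(n(\lambda^2/\kappa)^{p+1})$. This bound also absorbs $O(n^{-p})$, because $\kappa\le n$. Since $\lambda^2=O(\ln^4n)$, Theorem 1.4 follows from (3.1.1).

By (3.1.2) and (9.1), we have $|\mathbf E_0X_e-\zeta_e|=O(v_e\lambda^2/\kappa)$ for all $t>0$. As $t\to0$, the conditional distribution of $(X_e)$ tends to the uniform distribution on $G(D)$. This proves Theorem 1.6. ∎

## 10. Proof of Theorem 2.1

Put $m=d_1$, $J=d_1+\dots+d_m$ and $M=d_1+\dots+d_n$, so that $M\ge12J$. Since $J\ge mM/n$, we also have $n\ge12m$.

By [BH13, Lemma 12.2], $D$ is interior if the strict Erdős–Gallai inequalities
$$\sum_{i\le k}d_i<k(k-1)+\sum_{i>k}\min\{k,d_i\}$$
hold for $k=1,\dots,n$. If $k>m$, the left side is at most $km\le k(k-1)$. The required inequality is strict, because either $k<n$ and the last sum is positive, or $k=n>m+1$. If $k\le m$, we use that $d_i\le J/m$ for $i>m$. The right side is then at least
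$$(M-J)\min\{1,km/J\}\ge11\min\{J,km\},$$
which exceeds the left side.

Now put $w_j=e^{\beta_j}$. Let $A$ be the set of vertices $k$ with $w_k\max_jw_j\le1$, and let $B$ be its complement. A vertex $j$ with the largest $w_j$ has $\zeta_{jk}>1/2$ for all $k\in B\setminus\{j\}$. Hence $|B|\le2m$ and $\sum_{k\in B}d_k\le2J\le M/6$. For $k\in A$ and $j\ne k$ we have
$$w_k\le1,\qquad w_jw_k/2\le\zeta_{jk}\le w_jw_k,\qquad v_{jk}\ge w_jw_k/4 .$$

Let $w_A$ and $w_B$ be the sums of the $w_j$ over $A$ and over $B$. Summing $\zeta_{jk}$ within $A$, and between $A$ and $B$, gives
$$w_A^2\ge M-4J\ge2M/3,\qquad w_Aw_B\le4J\le M/3 .$$
Thus $w_A\ge4$ and $w_B\le w_A/2$. For $k\in A$ we have $d_k\le w_k(w_A+w_B)$. The numbers $w_j$ on $B$ are larger than those on $A$, so $w_jw_A\ge2d_n/3$ for every vertex $j$.

For $\theta\in\mathbb R^n$,
$$\sum_{\{j,k\}\subset A}w_jw_k(\theta_j+\theta_k)^2=\sum_{j\in A}w_j(w_A-2w_j)\theta_j^2+\Bigl(\sum_{j\in A}w_j\theta_j\Bigr)^2\ge\frac{w_A}2\sum_{j\in A}w_j\theta_j^2 .$$
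For $j\in B$ and $k\in A$, we use $(\theta_j+\theta_k)^2\ge\theta_j^2/4-\theta_k^2/2$. Therefore
$$4\,\theta^TQ\theta\ge\frac{w_A-w_B}2\sum_{j\in A}w_j\theta_j^2+\frac{w_A}4\sum_{j\in B}w_j\theta_j^2\ge\frac{w_A}4\sum_jw_j\theta_j^2\ge\frac{d_n}6\sum_j\theta_j^2 .$$
Hence $\kappa\ge d_n/24$. ∎
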